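# A short proof that frame operator distances have no spurious local minima

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massey, Rios and Stojanoff studied the function $N(S-\sum_i g_ig_i^*)$ on families of vectors with prescribed lengths, where $N$ is a strictly convex unitarily invariant norm. They proved that its local minimizers are global, and that they are characterized by a spectrum that does not depend on $N$. We give a short, self-contained proof that uses one interlacing bound and two explicit perturbations. The proof also yields a closed formula for the optimal spectrum. It works over $\mathbb R$ and $\mathbb C$, and for every strictly Schur-convex objective.

## 1. Introduction

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$. For a self-adjoint matrix $A$, let $\lambda(A)$ be its list of eigenvalues in nonincreasing order. Fix a self-adjoint $d\times d$ matrix $S$ over $\mathbb F$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_d$, and fix numbers $a_1\ge\dots\ge a_k>0$. Put

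$$
\mathbb T=\{G=(g_1,\dots,g_k)\in(\mathbb F^d)^k:\ \|g_i\|^2=a_i\text{ for all }i\},
\qquad
R_G=S-\sum_{i=1}^k g_ig_i^*.
$$

### Known results

A unitarily invariant norm is called *strictly convex* if its restriction to diagonal matrices is a strictly convex norm. The theorem we reprove is the following.

**Theorem A** (Massey–Rios–Stojanoff [9, Theorem 4.12]). *Let $\mathbb F=\mathbb C$ and $S\ge0$, and let $N$ be a strictly convex unitarily invariant norm. For $G\in\mathbb T$, the following are equivalent:*

1. *$G$ is a global minimizer of $N(R_G)$ on $\mathbb T$;*
2. *$G$ is a local minimizer of $N(R_G)$ on $\mathbb T$;*
3. *$\lambda(R_G)=\delta(\lambda,a)^\downarrow$.*

Here $\downarrow$ denotes nonincreasing rearrangement. The vector $\delta(\lambda,a)$ is the output of an algorithm that does not involve $N$; we recall it in Section 4.

For the Frobenius norm and scalar $S$, the absence of spurious local minima is due to Benedetto and Fickus [1] for equal lengths, and to Casazza, Fickus, Kovačević, Leon and Tremain [3] for arbitrary lengths. Strawn [12] conjectured the extension to other $S$.

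In the equivalent setting of frame completions, a majorization-minimal spectrum was constructed algorithmically by Massey, Ruiz and Stojanoff [10] and by Fickus, Marks and Poteet [4]. Massey, Rios and Stojanoff [7] proved that local minimizers are global for traces of strictly convex functions, which settled Strawn's conjecture. They obtained partial results for general norms in [8], and then Theorem A in [9].

The proof in [9], which builds on [8], is the only proof of the full theorem that I know of. The three later proofs of the Benedetto–Fickus theorem in [11] concern $S=0$ and equal lengths. Over $\mathbb C$, one can also approach the implication from local to global through the openness of invariant moment maps onto their convex images (see [6]). That route rests on much deeper results and does not by itself identify the optimal spectrum.

### The result

Write $x_+=\max(x,0)$. For integers $j\ge0$ and real $t$, define

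$$
\Phi_j(t)=\sum_{j<i\le d}(\lambda_i-t)_+-\sum_{j<i\le k}a_i,
\qquad
\Phi(t)=\max_{j\ge0}\Phi_j(t).
$$

Empty sums are zero. Thus $\Phi_j=0$ for $j\ge\max(k,d)$, and $\Phi\ge0$.

Recall that $x\prec y$ (*majorization*) means that $x$ and $y$ have the same sum and that $\sum_{i\le n}x_i^\downarrow\le\sum_{i\le n}y_i^\downarrow$ for all $n$. The majorization is *strict* if $x^\downarrow\ne y^\downarrow$. A real function $f$ on nonincreasing vectors is *strictly Schur-convex* if $f(x)<f(y)$ whenever $x\prec y$ strictly.

**Theorem B.** *There is a unique nonincreasing vector $\rho\in\mathbb R^d$ such that*

$$
\sum_{i=1}^d(\rho_i-t)_+=\Phi(t)\qquad\text{for all }t\in\mathbb R. \tag{1}
$$

*It satisfies $\rho\prec\lambda(R_G)$ for every $G\in\mathbb T$. If $f$ is strictly Schur-convex and $G\in\mathbb T$, the following are equivalent:*

1. *$G$ is a global minimizer of $f(\lambda(R_G))$ on $\mathbb T$;*
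2. *$G$ is a local minimizer of $f(\lambda(R_G))$ on $\mathbb T$;*
3. *$\lambda(R_G)=\rho$.*

Formula (1) says that the entries of $\rho$ are the corners of the piecewise linear function $\Phi$, each repeated according to the jump in slope. For example, $\lambda=(2,2,1,1)$ and $a=(3,1,1,1)$ give $\Phi(t)=\max(-4t,\,1-3t,\,0)$, so $\rho=(\frac13,\frac13,\frac13,-1)$.

Section 3 proves Theorem B. Section 4 checks that $\rho=\delta(\lambda,a)^\downarrow$ and deduces Theorem A as stated.

### What is new

The proof in [8, 9] has the following ingredients:

- a local Lidskii theorem, proved from a submersion argument and the equality case of Lidskii's inequality;
- a linear independence argument;
- two further perturbation arguments, which order the lengths and the eigenvalues [9, Propositions 5.1 and 5.2];
- the Schur–Horn theorem, an analysis of the resulting blocks, and a uniqueness proof by cases [9, Theorems 3.8 and 4.5];
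- a separate reduction for $k<d$.

Two ideas remove most of this work.

First, we treat a misplaced eigenvector of $S$ as one extra vector of the family. The Benedetto–Fickus perturbation of a linearly dependent family then gives linear independence and both orderings at once.

Second, we compare $\operatorname{tr}(R_G-t)_+$ with the explicit lower bound $\Phi(t)$, one threshold $t$ at a time. Equality for all $t$ determines the spectrum and proves global optimality, whether or not $k\ge d$.

We use no result from [7, 8, 9], and neither Lidskii's inequality nor the Schur–Horn theorem. To my knowledge, formula (1) and the generality of Theorem B are also new.

Some ingredients have precedents. For strictly convex norms over $\mathbb C$, Lemma 2 and the independence assertion of Lemma 3 are known from [8], which also uses the device of moving $S$ along its unitary orbit. Interlacing is used for frame completions in [4]. All four lemmas below are proved in full.

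## 2. Textbook facts

We use three standard facts. See [2, Chapters II and III] for the first two and [5, Chapter II] for the third.

**(F1) Majorization.** Let $x,y\in\mathbb R^d$ have the same sum. Then $x\prec y$ if and only if $\sum_i(x_i-t)_+\le\sum_i(y_i-t)_+$ for all real $t$. This holds if and only if $x$ is a convex combination of permutations of $y$.

**(F2) Weyl's inequalities.** If $A$ is self-adjoint and $B\ge0$, then $\lambda_i(A-B)\le\lambda_i(A)$. If also $\operatorname{rank}B\le j$, then $\lambda_i(A-B)\ge\lambda_{i+j}(A)$ whenever $i+j\le d$.

**(F3) Simple eigenvalues.** Let $A(\varepsilon)$ be a smooth family of self-adjoint matrices. A simple eigenvalue of $A(0)$, with unit eigenvector $e$, varies smoothly near $\varepsilon=0$, and its derivative at $0$ is $e^*A'(0)e$.

We recognize strict majorization by the following rule.

**Crossing rule.** Let $x\ne y$ be nonincreasing vectors with the same sum. If, for some $p$, we have $x_i\le y_i$ for $i\le p$ and $x_i\ge y_i$ for $i>p$, then $x\prec y$ strictly.

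Indeed, the partial sums of $y-x$ first rise from $0$ and then fall back to $0$. By (F1), strict majorization persists when the same entries are appended to both vectors.

We write $\operatorname{tr}(A-t)_+$ for $\sum_i(\lambda_i(A)-t)_+$. A scalar in an operator inequality stands for that multiple of the identity.

## 3. Proof of Theorem B

### The lower bound

**Lemma 1.** *For every $G\in\mathbb T$ and every real $t$, we have $\operatorname{tr}(R_G-t)_+\ge\Phi(t)$.*

*Proof.* Fix $j\ge0$, and let $A=S-\sum_{i\le\min(j,k)}g_ig_i^*$. By (F2), $\lambda_i(A)\ge\lambda_{i+j}$ whenever $i+j\le d$. Hence

$$
\operatorname{tr}(A-t)_+\ge\sum_{j<i\le d}(\lambda_i-t)_+ .
$$

In passing from $A$ to $R_G$, no eigenvalue increases, and the sum of the eigenvalues drops by $\sum_{j<i\le k}a_i$. The function $x\mapsto(x-t)_+$ is $1$-Lipschitz, so the left side drops by at most that amount. Thus $\operatorname{tr}(R_G-t)_+\ge\Phi_j(t)$. ∎

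### Two perturbations

Call $G\in\mathbb T$ *stable* if some neighbourhood of $G$ in $\mathbb T$ contains no $H$ with $\lambda(R_H)\prec\lambda(R_G)$ strictly. Every local minimizer of a strictly Schur-convex function of $\lambda(R_G)$ is stable.

In Lemmas 2–4, we fix a stable $G$ and write

$$
R=R_G,\qquad Q=\sum_{i=1}^kg_ig_i^*,\qquad\text{so that}\qquad S=R+Q .
$$

**Lemma 2.** *Each $g_i$ is an eigenvector of $R$.*

*Proof.* Project $g=g_i$ onto the eigenspaces of $R$. This gives $g=\sum_{l=1}^n x_le_l$, where $x_l>0$ and the $e_l$ are unit eigenvectors for distinct eigenvalues $\beta_1>\dots>\beta_n$.

Suppose that $n\ge2$. Rotate $g$ towards $e_1$ through an angle $\varepsilon$, in the real plane spanned by $g$ and $e_1$. The new vector $g(\varepsilon)=\sum_l x_l(\varepsilon)e_l$ has the same length as $g$. Its coefficients satisfy $x_1'(0)>0$, and $x_l'(0)<0$ for $l\ge2$.

The new residual $R+gg^*-g(\varepsilon)g(\varepsilon)^*$ preserves $V=\operatorname{span}(e_1,\dots,e_n)$ and agrees with $R$ on $V^\perp$. The eigenvalues of $R|_V$ are simple, so (F3), applied on $V$, gives

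$$
\beta_l'(0)=-2x_l\,x_l'(0).
$$

For small $\varepsilon>0$, the largest eigenvalue on $V$ therefore decreases and the others increase, while their sum is unchanged. By the crossing rule, this contradicts stability. ∎

Now fix $t<\lambda_1(R)$. Let $E\ne\{0\}$ be the sum of the eigenspaces of $R$ with eigenvalue greater than $t$. By Lemma 2, each $g_i$ lies in $E$ or in $E^\perp$. Put

$$
J=\{i: g_i\in E^\perp\},\qquad W=\operatorname{span}\{g_i:i\in J\},\qquad Z=(W\oplus E)^\perp .
$$

The mutually orthogonal subspaces $W,E,Z$ are invariant under $R$, because $W$ and $E$ are spanned by eigenvectors of $R$. They are invariant under $Q$, because each $g_i$ lies in $W$ or in $E$. Hence they are invariant under $S$. Let $\sigma$ be the largest eigenvalue of $S|_E$.

**Lemma 3.** *The family $(g_i)_{i\in J}$ is linearly independent, and $S|_W\ge\sigma$.*

*Proof.* Choose a unit vector $v\in E$ with $Sv=\sigma v$.

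*Tilting a dependent family.* Let $(g_i)_{i\in K}$ be any finite, linearly dependent family of nonzero vectors in $E^\perp$. Write a dependence as

$$
\sum_{i\in K}b_i\,\omega_i\,\|g_i\|\,g_i=0, \tag{2}
$$

where the $b_i\ge0$ are not all zero and the $\omega_i\in\mathbb F$ have modulus $1$. For small $\varepsilon>0$, put

$$
\theta_i=\tfrac12\arcsin(2\varepsilon b_i),
\qquad
h_i=\cos\theta_i\;g_i+\bar\omega_i\sin\theta_i\,\|g_i\|\,v .
$$

Then $\|h_i\|=\|g_i\|$, and $h_i\to g_i$ as $\varepsilon\to0$. Since $\sin\theta_i\cos\theta_i=\varepsilon b_i$,

$$
h_ih_i^*=\cos^2\theta_i\;g_ig_i^*+\sin^2\theta_i\,\|g_i\|^2vv^*
+\varepsilon b_i\|g_i\|\,(\omega_ig_iv^*+\bar\omega_ivg_i^*).
$$

By (2), the cross terms cancel when we sum over $K$. Therefore

$$
R':=R+\sum_{i\in K}(g_ig_i^*-h_ih_i^*)=R+B-(\operatorname{tr}B)\,vv^*,
\qquad
B=\sum_{i\in K}\sin^2\theta_i\;g_ig_i^* .
$$

The matrix $B$ is nonzero and positive semidefinite, with range in $E^\perp$. So $R'$ preserves $E$ and $E^\perp$. By (F2), the eigenvalues on $E$ weakly decrease and those on $E^\perp$ weakly increase, each group by a total of $\operatorname{tr}B>0$. For small $\varepsilon$, the first group still lies above the second. The crossing rule gives

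$$
\lambda(R')\prec\lambda(R)\quad\text{strictly.} \tag{3}
$$

In both applications below, set $h_i=g_i$ for $i\notin K$.

*Independence.* If $(g_i)_{i\in J}$ is dependent, take $K=J$. Then $H=(h_1,\dots,h_k)\in\mathbb T$ tends to $G$ as $\varepsilon\to0$, and $R_H=R'$. So (3) contradicts stability.

*The bound on $S|_W$.* Suppose that $Su=\tau u$ for a unit vector $u\in W$ and some $\tau<\sigma$. Introduce the extra vector

$$
g_0=\sqrt{\sigma-\tau}\;u .
$$

Since $g_0\in W$, the family indexed by $K=J\cup\{0\}$ is dependent. Tilt it as above.

Let $U$ be the unitary that rotates $u$ towards $\bar\omega_0v$ through the angle $\theta_0$ and is the identity on $\{u,v\}^\perp$. Then $Ug_0=h_0$, and $U\to I$ as $\varepsilon\to0$. The self-adjoint matrix $S+g_0g_0^*$ acts as the scalar $\sigma$ on $\operatorname{span}(u,v)$, so it commutes with $U$. Hence

$$
USU^*=S+g_0g_0^*-h_0h_0^* .
$$

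The family $H=(U^*h_1,\dots,U^*h_k)\in\mathbb T$ tends to $G$ as $\varepsilon\to0$, and

$$
R_H=U^*\Big(USU^*-\sum_{i=1}^kh_ih_i^*\Big)U=U^*R'U .
$$

Again (3) contradicts stability. ∎

### Stable families attain the bound

**Lemma 4.** *For every real $t$, we have $\operatorname{tr}(R-t)_+=\Phi(t)$.*

*Proof.* By Lemma 1, it suffices to prove "$\le$". If $t\ge\lambda_1(R)$, this follows from $\Phi\ge0$. Otherwise use the notation above, and let $j=|J|$. By Lemma 3, $\dim W=j$.

*The eigenvalues.* On $E$ we have $S\ge R>t$, and on $Z$ we have $S=R\le t$. Together with Lemma 3, this gives

$$
S|_W\ge\sigma,\qquad t<S|_E\le\sigma,\qquad S|_Z\le t .
$$

So the eigenvalues of $S|_W$ are $\lambda_1,\dots,\lambda_j$, and those of $S|_E$ are exactly the remaining eigenvalues of $S$ that exceed $t$. Thus

$$
\operatorname{tr}\big((S-t)|_E\big)=\sum_{j<i\le d}(\lambda_i-t)_+ . \tag{4}
$$

*The lengths.* Since $Q=S-R$, with $R|_W\le t$ and $R|_E>t$, we also have

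$$
Q|_W\ge\sigma-t,\qquad Q|_E<\sigma-t .
$$

The family $(g_i)_{i\in J}$ is a basis of $W$, so its Gram matrix has the same eigenvalues as $Q|_W$. The diagonal entries of that matrix therefore satisfy $a_i\ge\sigma-t$ for $i\in J$. For $i\notin J$, we have $g_i\in E$ and $g_ig_i^*\le Q$, so $a_i<\sigma-t$. Hence $J=\{1,\dots,j\}$, and

$$
\operatorname{tr}(Q|_E)=\sum_{j<i\le k}a_i . \tag{5}
$$

Subtracting (5) from (4) gives

$$
\operatorname{tr}(R-t)_+=\operatorname{tr}\big((R-t)|_E\big)=\Phi_j(t)\le\Phi(t). \qquad ∎
$$

### Conclusion

A stable family $G_0$ exists: minimize $\operatorname{tr}(R_G^2)$ on the compact set $\mathbb T$, and note that $\sum_i x_i^2$ is strictly Schur-convex. By Lemma 4, $\rho=\lambda(R_{G_0})$ satisfies (1). Equation (1) determines $\rho$, because the multiplicity of $t$ in $\rho$ is the jump in the slope of $\Phi$ at $t$.

All the matrices $R_G$ have the same trace. So Lemma 1 and (F1) give $\rho\prec\lambda(R_G)$ for every $G\in\mathbb T$. This proves $3\Rightarrow1$, and $1\Rightarrow2$ is trivial. Finally, a local minimizer is stable, so its spectrum satisfies (1) by Lemma 4 and therefore equals $\rho$. This proves $2\Rightarrow3$ and completes the proof of Theorem B. ∎

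## 4. Agreement with the algorithm of [9]

This section concerns only the numbers $\lambda_i$ and $a_i$. Its purpose is to match formula (1) with the wording of Theorem A.

### The definition of $\delta(\lambda,a)$

We restate [9, Definitions 3.15, 4.1, 4.6 and 4.11]. Let $m=\min(k,d)$. For $0\le j<m$, put

$$
\psi_j(t)=\sum_{j<i\le m}(\lambda_i-t)_+-\sum_{j<i\le k}a_i .
$$

This function has a unique zero $\gamma_j$, and $\gamma_j<\lambda_{j+1}$. It is positive to the left of $\gamma_j$ and negative to the right.

Given $0\le r<m$, set $c=\gamma_r$. Choose *cut points* $0=s_0<s_1<\dots<s_q=r$ successively: $s_l$ is the largest integer $s\in(s_{l-1},r]$ that minimizes the mean of $\lambda_i-a_i$ over $s_{l-1}<i\le s$. (If $r=0$, then $q=0$.) Define $\delta\in\mathbb R^d$ as follows:

- on each block $s_{l-1}<i\le s_l$, the entry $\delta_i$ is this minimal mean;
- $\delta_i=\min(\lambda_i,c)$ for $r<i\le m$;
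- $\delta_i=\lambda_i$ for $m<i\le d$.

The index $r$ is *co-feasible* if

$$
\sum_{r<i\le j}a_i\le\sum_{r<i\le j}(\lambda_i-c)_+\qquad\text{for }r<j<m. \tag{6}
$$

(For $j=m$, this inequality holds automatically by the choice of $c$.) The index is *admissible* if $r=0$ or $\delta_r<c$. The vector $\delta(\lambda,a)$ is the vector $\delta$ belonging to the unique index with both properties.

**Proposition 5.** *Exactly one index is both co-feasible and admissible, namely the first index at which $\gamma_0,\dots,\gamma_{m-1}$ attains its maximum. For this index, $\delta^\downarrow=\rho$.*

*Proof.* For any $r$, the block means increase. Otherwise, merging two consecutive blocks would contradict the choice of the cut point between them. Also, each initial segment of a block has mean at least the block mean, so each final segment has mean at most the block mean. Thus

$$
\delta_1\le\dots\le\delta_r,
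\qquad
\sum_{j<i\le r}(\lambda_i-a_i)\le\sum_{j<i\le r}\delta_i\quad(0\le j\le r), \tag{7}
$$

and the two sums are equal when $j$ is a cut point.

*The index.* Since $\psi_r(c)=0$, inequality (6) says that $\psi_j(c)\le0$. So $r$ is co-feasible if and only if $\gamma_j\le\gamma_r$ for all $r<j<m$.

For $j<r$, use (7) and the fact that $\lambda_i>c$ for $i\le r$ to get

$$
\psi_j(c)=\sum_{j<i\le r}(\lambda_i-a_i-c)\le(r-j)(\delta_r-c).
$$

Equality holds for $j=s_{q-1}$. So $r$ is admissible if and only if $\psi_j(c)<0$ for all $j<r$, that is, $\gamma_j<\gamma_r$ for all $j<r$. This proves the first assertion.

*The vector.* Fix this $r$, and put $\mu_i=\lambda_i-\delta_i$. Then $\mu_i\ge0$ for all $i$; for $i\le r$, this follows from $\delta_i\le\delta_r<c<\lambda_i$. Moreover,

$$
\sum_{j<i\le d}\mu_i\le\sum_{j<i\le k}a_i\qquad\text{for all }j\ge0, \tag{8}
$$

with equality when $j$ is a cut point or $j=k$. Indeed, for $j\ge m$ the left side is zero. For $r\le j<m$, the inequality is $\psi_j(c)\le0$, with equality at $j=r$. For $j<r$, add (7) to that equality.

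Consequently, for all $j\ge0$ and all real $t$,

$$
\sum_{i=1}^d(\delta_i-t)_+
\ \ge\sum_{j<i\le d}(\delta_i-t)_+
\ \ge\sum_{j<i\le d}\big((\lambda_i-t)_+-\mu_i\big)
\ \ge\ \Phi_j(t). \tag{9}
$$

Given $t$, take $j=k$ if $t\ge c$. If $t<c$, let $j$ be the number of indices $i\le r$ with $\delta_i\le t$; this is a cut point. In both cases:

- $\delta_i\le t$ for every $i\le\min(j,d)$;
- for every $j<i\le d$, either $\delta_i>t$ or $\mu_i=0$;
- equality holds in (8).

These three facts make the three inequalities in (9) equalities. Hence $\sum_i(\delta_i-t)_+=\Phi(t)$ for all $t$, and $\delta^\downarrow=\rho$. ∎

**Proof of Theorem A.** Let $f(x)=N(\operatorname{diag}x)$. This is a permutation-invariant, strictly convex norm on $\mathbb R^d$, and $N(R_G)=f(\lambda(R_G))$.

Suppose that $x\prec y$ strictly. By (F1), $x$ is a convex combination, with positive weights, of at least two distinct permutations of $y$. All of these have norm $f(y)$, so strict convexity gives $f(x)<f(y)$. Thus $f$ is strictly Schur-convex, and Theorem A follows from Theorem B and Proposition 5. ∎
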